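\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,slashed,enumerate,a4wide,hyperref}

\renewcommand{\SS}{\mathscr{S}}
\newcommand{\dirac}{\mathscr{D}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
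\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The index theorem for Lorentzian Dirac-type operators]{A Short Proof of the Index Theorem for Lorentzian Dirac-Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J20, 58J45, 58J28, 58J35}
\keywords{Dirac-type operator, globally hyperbolic manifold, Atiyah-Patodi-Singer boundary conditions, Hadamard coefficients, $\eta$-invariant}

\begin{document}

\begin{abstract}
A Dirac-type operator on a compact globally hyperbolic spacetime becomes Fredholm under Atiyah-Patodi-Singer boundary conditions.
B\"ar and Strohmaier expressed its index through $\xi$-invariants and Hadamard coefficients.
We give a short proof of this theorem in its full generality, using only energy estimates and standard elliptic theory on closed manifolds.
The main point is that the integrated Hadamard coefficient is a Laurent polynomial in a parameter which rescales time, and that integrality forces this polynomial to be constant.
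The proof also supplies a factor $-\rmi$ which is missing from the original formula.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Atiyah, Patodi, and Singer \cite{APS1} splits the index of a Dirac operator on a compact Riemannian manifold with boundary into two parts.
One is the integral of a heat coefficient and the other measures the spectral asymmetry of the boundary.
\smallskip

B\"ar and Strohmaier \cite{BS19} discovered that the same formula holds for twisted spinorial Dirac operators on globally hyperbolic spacetimes, although these operators are hyperbolic.
They identified the index with a spectral flow and computed the latter by the Riemannian theorem.
The relation to spectral flow was put into abstract form by van den Dungen and Ronge \cite{DR}, and the result was carried over to infinite times by Shen and Wrochna \cite{SW} and to group actions by Islam and Ronge \cite{IR}.
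Recently, Amar \cite{Amar} reached the Riemannian theorem through a continuous Wick rotation of Fredholm problems.
\smallskip

General Dirac-type operators pose two further problems.
The operators induced on Cauchy hypersurfaces need not be selfadjoint, and the index density need not be a characteristic form, so that Chern-Weil theory cannot be used to change the signature.
In \cite{BS24}, B\"ar and Strohmaier solved both by a detailed analysis of Feynman propagators.
It involves propagation of singularities, several families of homogeneous distributions, and a comparison of the regular part of a propagator with the $\eta$-invariant.
Our purpose is to prove their main theorem without these tools.

\begin{theorem*}
Let $X$ be a compact globally hyperbolic manifold of dimension $2m$ with past boundary $\Sigma_-$ and future boundary $\Sigma_+$.
Let $\dirac=\left(\begin{smallmatrix}0&\dirac_R\\ \dirac_L&0\end{smallmatrix}\right)$ be an odd Dirac-type operator with product structure near $\Sigma_\pm$ and boundary operators $A_\pm$.
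Then $\dirac_L\colon C^\infty_\APS(X;\SS_L)\to C^\infty(X;\SS_R)$ is a Fredholm map of Fr\'echet spaces and
\begin{equation}\label{eq:main}
\ind(\dirac_L)=\xi(A_+)-\xi(A_-)-\rmi\int_X\frac{\tr(V_{R,m})-\tr(V_{L,m})}{(4\pi)^m\,m!}\dV ,
\end{equation}
where $V_{L,k}$ and $V_{R,k}$ denote the Hadamard coefficients of $\dirac_R\dirac_L$ and $\dirac_L\dirac_R$, respectively.
\end{theorem*}

The hypotheses and normalizations are those of \cite{BS24}.
In particular, we assume neither selfadjointness nor compatibility of a connection with Clifford multiplication.
The factor $-\rmi$ is absent from the statement in the arXiv version of \cite{BS24}.
Example~\ref{ex:circle} shows that it is needed: the index there is $1$, while the formula without the factor gives $\rmi$.
\smallskip

To describe the proof, write $\dirac_L=N^{-1}(\partial_t+\rmi A(t))$ on $X=[0,T]\times\Sigma$ and let $\omega(t)$ be the constant term in the expansion of $\sqrt{s/\pi}\,\Tr(\dot A\e^{-sA^2})$ as $s\searrow0$.
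We compute $\int_0^T\omega\,dt$ in two ways.
\smallskip

(1) Replace $-\rmi\partial_t$ by $z\partial_t$.
The last term of \eqref{eq:main} is then the value at $z=-\rmi$ of a Laurent polynomial in $z$.
For $z>0$ the operator is elliptic, and the polynomial differs by a constant from the index of an operator on $S^1\times\Sigma$.
So it does not depend on $z$, and the limit $z\to0$ shows that it equals $\int_0^T\omega\,dt$.
\smallskip

(2) Follow the negative spectral projection of $A(t)$ under the time evolution.
Its index relative to the initial projection has the same jumps as $\xi(A(t))$, and the difference of the two has derivative $\omega$.
Hence $\ind(\dirac_L)-\xi(A_+)+\xi(A_-)=\int_0^T\omega\,dt$.
\smallskip

Step (2) is the spectral flow argument of \cite{BS19,DR} combined with the variation formula of \cite{APS3}.
We prove both in a form which needs no selfadjointness, using a commutator device familiar from the adiabatic theorem \cite{ASY}.
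Step (1) is what replaces the Feynman propagators.
Its ingredients are classical: the McKean-Singer cancellation \cite{MS}, the adiabatic limit (compare \cite{BF}), and the fact that Hadamard coefficients are given by the same formulas in every signature.
This fact is used in \cite{BS24} to identify the index density of spinorial operators, and Moretti \cite{Mor} used a local Wick rotation to transfer identities between these coefficients.
Unlike in \cite{Amar}, only a polynomial is continued here, so no estimates along the rotation are required.
Neither the Atiyah-Patodi-Singer theorem nor any result of \cite{BS19,BS24} enters the proof.
\smallskip

Section~\ref{sec:setup} fixes the notation and brings $\dirac$ into evolution form.
Section~\ref{sec:Sigma} treats the $\xi$-invariant and its variation.
Steps (1) and (2) are carried out in Sections~\ref{sec:Hadamard} and~\ref{sec:index}.
In \cite{BS24} the integrand in \eqref{eq:main} is also identified pointwise with the codifferential of a current.
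We do not need this, but in the appendix we derive it directly from the expansion by which that current is defined.

\section{The setup}\label{sec:setup}

\subsection{Hadamard coefficients}
Let $g$ be a semi-Riemannian metric on a manifold of dimension $d$.
We say that a differential operator $P$ on a complex vector bundle \emph{belongs to $g$} if locally
\[
P=-g^{ij}\partial_i\partial_j+b^j\partial_j+c
\]
with matrix-valued $b^j$ and $c$.
Such operators are called \emph{normally hyperbolic} if $g$ has signature $(-,+,\dots,+)$ and of \emph{Laplace type} if $g$ is Riemannian.
A first-order operator is of \emph{Dirac type} if its square belongs to the metric.

For $x$ near $y$ put $\Gamma(x,y)=-g(\exp_y^{-1}x,\exp_y^{-1}x)$.
Differential operators act on the variable $x$ unless stated otherwise.
By the Gauss lemma, $g(d\Gamma,d\Gamma)=-4\Gamma$.
With $\TT:=\frac14[P,\Gamma]-\frac d2$ the chain rule therefore gives
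\begin{equation}\label{eq:chain}
P\big(f(\Gamma)W\big)=f(\Gamma)\,PW+4f'(\Gamma)\big(\TT+\tfrac d2\big)W+4\Gamma f''(\Gamma)\,W .
\end{equation}
If $\nabla$ is the connection for which $P+\tr_g\nabla^2$ has order zero and $\Box=-\operatorname{div}\grad$, then
\begin{equation}\label{eq:T}
\TT=-\tfrac12\nabla_{\grad\Gamma}+\tfrac14(\Box\Gamma-2d).
\end{equation}
The \emph{Hadamard coefficients} $V_k=V_k(P)$ are the unique smooth kernels near the diagonal with
\begin{equation}\label{eq:transport}
(\TT+k)V_k=-kPV_{k-1}\quad(k\ge0),\qquad V_0(y,y)=\id ,
\end{equation}
see \cite[Ch.~2]{BGP} and \cite[Ch.~2]{BGV}.
By \eqref{eq:chain}, the recursion says that the formal series
\begin{equation}\label{eq:K}
K=s^{-d/2}\,\e^{\Gamma/4s}\sum_{k\ge0}\frac{s^k}{k!}V_k
\end{equation}
solves $(\partial_s+P)K=0$.
Traces $\tr V_k$ are always taken on the diagonal.

\subsection{Odd Dirac-type operators}
Let $(X,g)$ be the region between two disjoint compact smooth spacelike Cauchy hypersurfaces $\Sigma_-$ and $\Sigma_+$ of a $2m$-dimensional globally hyperbolic manifold, with $\Sigma_-$ in the past.
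Let $\dirac$ be a Dirac-type operator on $\SS=\SS_L\oplus\SS_R$ which is \emph{odd}, i.e.\ exchanges the two summands.
Its restrictions to $\SS_L$ and $\SS_R$ are $\dirac_L$ and $\dirac_R$.
Define $\gamma$ by $\gamma(df)=[\dirac,f]$.
Then $\gamma(\zeta)^2=-g(\zeta,\zeta)$ for all covectors $\zeta$.

\emph{Product structure} near $\Sigma_\pm$, as described in \cite[Sec.~1]{BS24}, amounts to the following.
On a collar of $\Sigma_\pm$ we have $g=-dt^2+h_\pm$ with $t$ increasing to the future, and the bundles and the involution $\gamma(dt)$ are pulled back from $\Sigma_\pm$.
If $\SS_R$ is identified with $\SS_L$ by $\gamma(dt)$, then
\[
\dirac_L=\partial_t+\rmi A_\pm,\qquad \dirac_R=\partial_t-\rmi A_\pm
\]
with a $t$-independent Dirac-type operator $A_\pm$ on $\SS_L|_{\Sigma_\pm}$.
In the notation of \cite{BS24}, $\gamma(dt)=\rmi\slashed n_{\Sigma_\pm}$ and $A_\pm=\slashed\nabla_{\Sigma_\pm}$.

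\begin{lemma}\label{lem:normal}
One can identify $X$ with $[0,T]\times\Sigma$, and both $\SS_L$ and $\SS_R$ with the pullback of a bundle $E\to\Sigma$, in such a way that $g=N^2(-dt^2+h_t)$ and
\[
\dirac_L=N^{-1}\big(\partial_t+\rmi A(t)\big),\qquad \dirac_R=N^{-1}\big(\partial_t-\rmi\tilde A(t)\big).
\]
Here $N$ is a positive function, and $A(t)$ and $\tilde A(t)$ are Dirac-type operators on $(\Sigma,h_t)$ with the same principal symbol $a$.
Near $\Sigma_\pm$ we have $N=1$ and $A=\tilde A=A_\pm$.
\end{lemma}

\begin{proof}
We first adapt a time function to the collars, compare \cite[Sec.~2]{IR}.
By \cite{BeSa} there is a smooth function $\tau\colon X\to(0,1)$ with timelike differential which increases to the future.
Choose functions $\chi_-,\chi_+,\psi$ on $X$ which are nondecreasing functions of the collar coordinate on each of two disjoint collars and are constant in between.
We require that $\chi_-=0$ near $\Sigma_-$ and $\chi_-=1$ outside a smaller closed collar of $\Sigma_-$, that $\chi_+=1$ near $\Sigma_+$ and $\chi_+=0$ outside a smaller closed collar of $\Sigma_+$, and that $\psi'=1$ on both smaller collars.
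The differential of $t=\chi_-\tau+\chi_+(1-\tau)+\psi$ is a nontrivial nonnegative combination of $d\tau$ and the differential of the collar coordinate, hence timelike.
Near $\Sigma_\pm$, the function $t$ is the collar coordinate up to a constant.
We normalize $t=0$ on $\Sigma_-$.
The gradient lines of $t$ give the splitting of $X$ and of $g$.

Identify $\SS_R$ with $\SS_L$ by the involution $N\gamma(dt)$.
Trivialize $\SS_L$ along the $t$-lines by a connection which is a pullback near $\Sigma_\pm$.
Then $\dirac_L$ and $\dirac_R$ have the stated form with first-order operators $A$ and $\tilde A$ on $\Sigma$.
Their principal symbols satisfy $(\sigma-\tilde a(\zeta))(\sigma+a(\zeta))=\sigma^2-|\zeta|_{h_t}^2$ for all $\sigma\in\R$, because $\dirac_R\dirac_L$ belongs to $g$.
Thus $\tilde a=a$ and $a(\zeta)^2=|\zeta|^2_{h_t}$.
\end{proof}

\subsection{The Cauchy problem}
We write $C^\infty$, $L^2$ and $H^r$ for the spaces of smooth, square integrable and Sobolev sections of $E\to\Sigma$.
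For any Hermitian metric on $E$, the symbol $1+|\zeta|^{-2}a^*a$ is positive definite and $(1+|\zeta|^{-2}a^*a)a=a+a^*$ is Hermitian.
So $\partial_t+\rmi A$ is a symmetrizable hyperbolic system, and the usual energy estimates \cite[Ch.~IV]{Tay} give the following.
The map $u\mapsto(u(0),\dirac_Lu)$ is a topological isomorphism
\begin{equation}\label{eq:Cauchy}
C^\infty(X;\SS_L)\to C^\infty\oplus C^\infty(X;\SS_R).
\end{equation}
The evolution operators $U(t)\colon u(0)\mapsto u(t)$ of $\dirac_Lu=0$ and their inverses are uniformly bounded and strongly continuous on every $H^r$.
For a smooth family $Y(t)$ of pseudodifferential operators we have, on smooth sections,
\begin{equation}\label{eq:Heisenberg}
\tfrac{d}{dt}\big(U^{-1}YU\big)=U^{-1}\big(\dot Y+\rmi[A,Y]\big)U .
\end{equation}

\section{\texorpdfstring{Dirac-type operators on $\Sigma$}{Dirac-type operators on Sigma}}\label{sec:Sigma}

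\subsection{Laplace-type operators}
Let $\Delta$ be a Laplace-type operator on a closed manifold of dimension $d$, not necessarily selfadjoint.
We use the following standard facts, see \cite{See}, \cite[\S\S8--11]{Shu}, \cite[Ch.~2]{BGV} and \cite[Ch.~1]{Gil}.
\begin{enumerate}[(F1)]
\item
The spectrum is discrete and the generalized eigenspaces are finite-dimensional spaces of smooth sections.
Outside any sector $|\arg\mu|<\alpha$, the resolvent $(\Delta-\mu)^{-1}$ exists for large $|\mu|$ and has norm $O(|\mu|^{-1})$.
\item
Let $\Delta'-\Delta$ be smoothing and let the closed ray of angle $\theta\in(0,2\pi)$ miss the spectrum of $\Delta'$.
Then the powers $(\Delta')^w$, defined by Cauchy integrals with $\theta-2\pi<\arg\mu<\theta$, are classical pseudodifferential operators with principal symbol $|\zeta|^{2w}$.
\item
For $s>0$ the operator $\e^{-s\Delta}$ has a smooth kernel.
As $s\searrow0$, this kernel is asymptotic to $(4\pi)^{-d/2}K$ near the diagonal, together with all derivatives.
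By Lidskii's theorem, its trace is $\sum\e^{-s\mu}$, summed over the eigenvalues with algebraic multiplicity.
\item
For smooth families of operators, (F1) and (F3) hold locally uniformly and the expansion may be differentiated in the parameters.
The heat operators obey Duhamel's formula.
The powers in (F2) form smooth families of pseudodifferential operators, and the Riesz projections for a fixed circle in the resolvent set form smooth families of smoothing operators.
\end{enumerate}
In particular,
\begin{equation}\label{eq:heat}
\Tr\e^{-s\Delta}\sim(4\pi s)^{-d/2}\sum_{k\ge0}\frac{s^k}{k!}\int\tr V_k(\Delta).
\end{equation}
Since $d\Gamma$ vanishes on the diagonal, $\Tr(C\e^{-s\Delta})$ has an expansion in the same powers of $s$ for every first-order differential operator $C$.

\subsection{\texorpdfstring{APS boundary conditions and the $\xi$-invariant}{APS boundary conditions and the xi-invariant}}
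Let $A$ be a Dirac-type operator on $\Sigma$ and $p_0$ the Riesz projection onto the generalized kernel of $\Delta=A^2$.
Choose a ray as in (F2) for $\Delta+p_0$.
Following \cite{BS24}, put $\Delta_\theta^w=(\Delta+p_0)^w(1-p_0)$ and
\begin{gather*}
p_{>}=\tfrac12\big(1-p_0+\Delta_\theta^{-1/2}A\big),\qquad
p_{<}=\tfrac12\big(1-p_0-\Delta_\theta^{-1/2}A\big),\qquad p_\ge=1-p_<,\\
\eta(w)=\Tr\big((p_>-p_<)\Delta_\theta^{-w/2}\big),\qquad \xi(A)=\tfrac12\big(\eta(0)+\rk p_0\big).
\end{gather*}
The trace exists for large $\operatorname{Re}w$ and continues meromorphically.
By the value of such a function at $0$ we mean its constant Laurent coefficient.
(There is in fact no pole at $0$ \cite{Wod}, but we do not use this.)
The rays for $A_-$ and $A_+$ may be chosen independently, and
\[
C^\infty_\APS(X;\SS_L)=\{u\in C^\infty(X;\SS_L)\mid p_\ge(A_-)u(0)=0,\ p_<(A_+)u(T)=0\}.
\]

In a family, $p_<$ and $\xi$ may jump when an eigenvalue meets the ray.
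We avoid this by moving the small eigenvalues to $1$.
Call $\rho>0$ \emph{admissible} for $A$ if $A^2$ has no eigenvalue of modulus $\rho$ and all eigenvalues of larger modulus satisfy $|\arg\mu|<\pi/4$.
By (F1) and (F4) there are arbitrarily large admissible radii, and in a smooth family an admissible radius stays admissible for nearby parameters.
Let $\Pi_\rho$ be the Riesz projection of $A^2$ for the disc $|\mu|<\rho$.
It commutes with $A$.
Using the ray $\theta=\pi$, put
\begin{gather*}
B=A(1-\Pi_\rho)+\Pi_\rho,\qquad q_\rho=\tfrac12\big(1-B(B^2)^{-1/2}\big),\\
\eta_\rho(w)=\Tr\big(B(B^2)^{-(w+1)/2}\big),\qquad \xi_\rho=\tfrac12\eta_\rho(0).
\end{gather*}

\begin{definition}
A \emph{cut} of $A$ is the pair $(p_<(A),\xi(A))$ or one of the pairs $(q_\rho,\xi_\rho)$.
\end{definition}

\begin{lemma}\label{lem:cuts}
Let $(q,\xi)$ be a cut of $A$.
For every sufficiently large admissible $\rho$, the projection $q$ commutes with $\Pi_\rho$ and
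\[
q_\rho=q(1-\Pi_\rho),\qquad \xi_\rho=\xi+\rk(q\Pi_\rho).
\]
\end{lemma}

\begin{proof}
All operators involved preserve the decomposition $\ker\Pi_\rho\oplus\rg\Pi_\rho$.
For large $\rho$, the spectrum of $A^2$ on $\ker\Pi_\rho$ lies in a sector around the positive axis which contains neither of the two rays.
By Cauchy's theorem the complex powers agree on this summand.
Hence so do the two projections and the contributions to the two $\eta$-functions.
On the finite-dimensional summand $\rg\Pi_\rho$ we have $q_\rho=0$.
It contributes $\Tr\Pi_\rho$ to $2\xi_\rho$ and $\Tr((1-2q)\Pi_\rho)$ to $2\xi$.
\end{proof}

\subsection{\texorpdfstring{The variation of the $\xi$-invariant}{The variation of the xi-invariant}}
Now consider the family $A(t)$ of Lemma~\ref{lem:normal}.
Since $\dim\Sigma=2m-1$, we have
\begin{equation}\label{eq:omega}
\Tr\big(\dot A\e^{-sA^2}\big)\sim\sum_{k\ge0}c_k(t)\,s^{k-m+1/2},\qquad\text{and we put}\quad\omega(t):=\frac{c_{m-1}(t)}{\sqrt\pi}.
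\end{equation}

\begin{prop}\label{prop:variation}
If $\rho$ is admissible for all $t\in[t_0,t_1]$, then $\xi_\rho(t_1)-\xi_\rho(t_0)=-\int_{t_0}^{t_1}\omega\,dt$.
\end{prop}

\begin{proof}
Put $f(s,t)=\Tr(\dot B\e^{-sB^2})$.
By Duhamel's formula,
\[
\partial_t\Tr\big(B\e^{-sB^2}\big)=f-2s\Tr\big(\dot BB^2\e^{-sB^2}\big)=(1+2s\partial_s)f .
\]
The spectrum of $B^2$ lies in a half-plane $\operatorname{Re}\mu\ge\delta>0$, so these traces decay exponentially as $s\to\infty$.
For large $\operatorname{Re}w$ we have the Mellin formula $(\frac{w-1}2)!\,\eta_\rho(w)=\int_0^\infty s^{(w-1)/2}\Tr(B\e^{-sB^2})\,ds$, where factorials stand for the gamma function.
Integration by parts yields
\begin{equation}\label{eq:Mellin}
\eta_\rho(w)\Big|_{t_0}^{t_1}=-\frac{w}{(\frac{w-1}2)!}\int_{t_0}^{t_1}\!\!\int_0^\infty s^{(w-1)/2}f(s,t)\,ds\,dt .
\end{equation}
The operators $\dot B-\dot A$ and $\e^{-sB^2}-\e^{-sA^2}=(\e^{-s}-\e^{-sA^2})\Pi_\rho$ are smoothing, uniformly for $s\le1$.
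Hence $f=\sum_{k<m}c_k(t)s^{k-m+1/2}+O(1)$ as $s\searrow0$.
The inner integral in \eqref{eq:Mellin} is therefore $\sum_{k<m}2c_k(t)/(w+2k-2m+2)$ plus a function holomorphic for $\operatorname{Re}w>-1$, uniformly in $t$.
As $(-\frac12)!=\sqrt\pi$, the value of \eqref{eq:Mellin} at $w=0$ is $-2\int_{t_0}^{t_1}\omega\,dt$.
\end{proof}

\section{The integral of the index density}\label{sec:Hadamard}

\begin{lemma}\label{lem:universal}
Let $P$ belong to $g$, and fix coordinates and a trivialization near $y$.
The entries of $V_k(y,y)$ are polynomials in the $g_{ij}(y)$ and in the Taylor coefficients at $y$ of the $g^{ij}$ and of the entries of $b^j$ and $c$.
These polynomials depend only on $k$, the dimension and the rank.
In particular, they do not depend on the signature.
\end{lemma}

\begin{proof}
Let $y=0$ and denote the part of degree $\ell$ of a Taylor series in $x$ by a superscript $(\ell)$.
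The series of $\Gamma$ starts with $\Gamma^{(2)}=-g_{ij}(0)x^ix^j$.
For $\ell\ge3$, the part of degree $\ell$ of the equation $g^{ij}\partial_i\Gamma\partial_j\Gamma=-4\Gamma$ expresses $4(\ell-1)\Gamma^{(\ell)}$ polynomially through $\Gamma^{(2)},\dots,\Gamma^{(\ell-1)}$ and the Taylor coefficients of the $g^{ij}$.
So the Taylor coefficients of $\Gamma$, and hence those of $\TT$, are polynomials of the required kind.
Moreover, $\TT-x^j\partial_j$ raises the order of vanishing at $0$.
Thus \eqref{eq:transport} expresses $(\ell+k)V_k^{(\ell)}$ polynomially through these data, the $V_k^{(\ell')}$ with $\ell'<\ell$, and the $V_{k-1}^{(\ell')}$ with $\ell'\le\ell+2$.
The claim follows by induction from $V_0^{(0)}=\id$.
\end{proof}

\begin{prop}\label{prop:Hadamard}
We have
\[
\rmi\int_X\frac{\tr(V_{L,m})-\tr(V_{R,m})}{(4\pi)^m\,m!}\dV=\int_0^T\omega\,dt .
\]
\end{prop}

\begin{proof}
For $z\in(0,\infty)\cup\{-\rmi\}$ and $u\in[0,1]$ consider the operators
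\[
Q_L=N^{-u}\big(z\partial_t+A\big),\qquad Q_R=N^{-u}\big(-z\partial_t+(1-u)A+u\tilde A\big).
\]
By Lemma~\ref{lem:normal}, $Q_RQ_L$ and $Q_LQ_R$ belong to the metric $N^{2u}(z^{-2}dt^2+h_t)$.
Let $\mathrm{dA}_t$ be the volume element of $h_t$ and put
\[
I(z,u)=\int_0^T\!\!\int_\Sigma\frac{\tr V_m(Q_RQ_L)-\tr V_m(Q_LQ_R)}{(4\pi)^m\,m!}\;z^{-1}N^{2mu}\dA_t\,dt .
\]
For $(z,u)=(-\rmi,1)$ we have $Q_L=-\rmi\dirac_L$, $Q_R=\rmi\dirac_R$ and $z^{-1}N^{2m}\dA_t\,dt=\rmi\dV$.
So we have to compute $I(-\rmi,1)$.
By Lemma~\ref{lem:universal}, $I(z,u)$ is a Laurent polynomial in $z$ whose coefficients are continuous in $u$.
\smallskip

\emph{The function $I$ is constant.}
Let $z>0$.
Then the metric is Riemannian with volume element $z^{-1}N^{2mu}\dA_t\,dt$.
In the coordinate $r=t/z$ we have $Q_L=\partial_r+A_\pm$ and $Q_R=-\partial_r+A_\pm$ near $\Sigma_\pm$.
Take a second cylinder $[0,T]\times\Sigma$ with the operators $\partial_r+A(T-r)$ and $-\partial_r+A(T-r)$.
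It leads from $A_+$ back to $A_-$ and does not depend on $(z,u)$.
Gluing the end of each cylinder to the beginning of the other extends $Q_L$ and $Q_R$ smoothly to $S^1\times\Sigma$, where both products are of Laplace type.

For $\mu\ne0$, the operator $Q_L$ maps the generalized $\mu$-eigenspace of $Q_RQ_L$ to that of $Q_LQ_R$, and $Q_R$ maps it back.
Both compositions are invertible, so these spaces have the same dimension.
By (F3), $\Tr\e^{-sQ_RQ_L}-\Tr\e^{-sQ_LQ_R}$ is an integer independent of $s$.
By \eqref{eq:heat}, it equals $I(z,u)+I_0$, where $I_0$ is the contribution of the second cylinder.
Being continuous, $I$ is constant on $(0,\infty)\times[0,1]$.
A Laurent polynomial which is constant on $(0,\infty)$ is constant.
Therefore
\[
I(-\rmi,1)=\lim_{z\searrow0}I(z,0).
\]

\emph{Computation of the limit.}
For $u=0$ we have
\[
Q_RQ_L=-z^2\partial_t^2+A^2-z\dot A,\qquad Q_LQ_R=-z^2\partial_t^2+A^2+z\dot A .
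\]
Put $\Delta_\lambda(t)=A(t)^2-\lambda\dot A(t)$.
Fix $(t,y)\in X$ and let $v(z,\lambda)$ be the value at $(r,y)=(0,y)$ of
\[
\tr V_m\big(-\partial_r^2+\Delta_\lambda(t+zr)\big).
\]
This also makes sense for $z=0$.
By Lemma~\ref{lem:universal}, $v$ is a polynomial in $(z,\lambda)$ whose coefficients are smooth in $(t,y)$.
For $z>0$ and $\lambda=\pm z$, the operators in question are $Q_RQ_L$ and $Q_LQ_R$ written in a rescaled time coordinate.
Hence
\[
I(z,0)=\int_0^T\!\!\int_\Sigma\frac{v(z,z)-v(z,-z)}{z\,(4\pi)^m\,m!}\dA_t\,dt
\ \longrightarrow\
\int_0^T\frac{2}{(4\pi)^m\,m!}\int_\Sigma\partial_\lambda v(0,0)\dA_t\,dt
\]
as $z\searrow0$.

The series \eqref{eq:K} for $-\partial_r^2+\Delta_\lambda(t)$ is the one for $\Delta_\lambda(t)$ multiplied by $s^{-1/2}\e^{-(r-r')^2/4s}$.
Thus $v(0,\lambda)=\tr V_m(\Delta_\lambda(t))$.
Duhamel's formula gives $\partial_\lambda|_{\lambda=0}\Tr\e^{-s\Delta_\lambda}=s\Tr(\dot A\e^{-sA^2})$.
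We compare the coefficients of $s^{1/2}$, using \eqref{eq:heat} with $d=2m-1$ and \eqref{eq:omega}, and find
\[
\frac{\sqrt{4\pi}}{(4\pi)^m\,m!}\int_\Sigma\partial_\lambda v(0,0)\dA_t=\sqrt\pi\,\omega(t).
\]
So the limit is $\int_0^T\omega\,dt$.
\end{proof}

\section{The index theorem}\label{sec:index}

Call an operator \emph{regularizing} if it is bounded from $H^r$ to $H^{r+1}$ for every $r$.
Such operators are compact on $L^2$.

\begin{lemma}\label{lem:pair}
Let $q$ and $q'$ be projections, bounded on every $H^r$, such that $q-q'$ is regularizing.
Then $q'\colon qL^2\to q'L^2$ and $q'\colon qC^\infty\to q'C^\infty$ are Fredholm with the same index $\ind(q,q')$.
This index is constant along families of such $q'$ which are norm continuous on $L^2$.
\end{lemma}

\begin{proof}
Put $C=q-q'$.
We have $qq'=1-qC$ on $qL^2$ and $q'q=1+q'C$ on $q'L^2$, so the first map is Fredholm.
If $v\in qL^2$ and $q'v$ is smooth, then iterating $v=q'v+Cv$ shows that $v$ is smooth.
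Hence the two maps have the same kernel, and $q'qC^\infty=q'qL^2\cap C^\infty$ is closed in $C^\infty$.
The natural map of cokernels is therefore injective.
It has dense image in a finite-dimensional space, so it is bijective.

If $q''$ is close to $q'$, then $S=q''q'+(1-q'')(1-q')$ is close to $1$ and maps $q'L^2$ onto $q''L^2$.
So $S^{-1}q''\colon qL^2\to q'L^2$ is a small perturbation of $q'$ and has the same index.
\end{proof}

\begin{lemma}\label{lem:evolve}
Let $\rho$ be admissible for all $t\in[t_0,t_1]$ and put $\tilde q_\rho(t)=U(t)^{-1}q_\rho(t)U(t)$.
Then $\tilde q_\rho$ is norm continuous on $L^2$ and $\tilde q_\rho(t)-\tilde q_\rho(t_0)$ is regularizing.
\end{lemma}

\begin{proof}
The operators $F=1-2q_\rho$ form a smooth family of order zero and commute with $A$.
By \eqref{eq:Heisenberg}, $U^{-1}FU$ has the bounded derivative $U^{-1}\dot FU$, which gives the continuity.

The principal symbol $f=a/|\zeta|$ of $F$ satisfies $f^2=1$.
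So $\dot f$ anticommutes with $a$.
The operator $Z=\frac\rmi2B^{-1}\dot F$ has order $-1$, and the symbol of order zero of $\rmi[A,Z]$ is $-\frac12(\dot f-a^{-1}\dot fa)=-\dot f$.
Thus the operator in brackets on the right of
\[
\tfrac d{dt}\big(U^{-1}(F+Z)U\big)=U^{-1}\big(\dot F+\rmi[A,Z]+\dot Z\big)U
\]
has order $-1$.
Integrate from $t_0$ to $t$ and note that $U^{-1}ZU$ is regularizing.
\end{proof}

\begin{theorem}\label{thm:index}
The map $\dirac_L\colon C^\infty_\APS(X;\SS_L)\to C^\infty(X;\SS_R)$ is Fredholm and its index is given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
Write $q_\pm=p_<(A_\pm)$.
For a cut $(q,\xi)$ of $A(t)$ put $\tilde q=U(t)^{-1}qU(t)$.
Divide $[0,T]$ into finitely many closed intervals, each of which has a common admissible radius.
By Lemma~\ref{lem:cuts}, the projections of two cuts at the same time differ by a smoothing operator.
Together with Lemma~\ref{lem:evolve} this shows that $\tilde q-q_-$ is regularizing for every $t$ and every cut.
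So we can define
\[
j(t)=\ind(q_-,\tilde q)-\xi .
\]

This number does not depend on the cut.
Indeed, replace $(q,\xi)$ by $(q_\rho,\xi_\rho)$ with $\rho$ large.
By Lemma~\ref{lem:cuts}, this composes the Fredholm map $\tilde q$ with the surjection $\tilde q_\rho\colon\tilde qL^2\to\tilde q_\rho L^2$, whose kernel has dimension $\rk(q\Pi_\rho)$.
So the index and $\xi$ increase by the same amount.

On each of our intervals we compute $j$ with the common radius.
Then the index is constant by Lemmas~\ref{lem:pair} and~\ref{lem:evolve}, and the change of $\xi$ is given by Proposition~\ref{prop:variation}.
Summing over the intervals, we get $j(T)-j(0)=\int_0^T\omega\,dt$.
With the cuts $(q_\pm,\xi(A_\pm))$ at the two ends this reads
\begin{equation}\label{eq:flow}
\ind(q_-,\tilde q_+)=\xi(A_+)-\xi(A_-)+\int_0^T\omega\,dt .
\end{equation}
By Proposition~\ref{prop:Hadamard}, the right-hand sides of \eqref{eq:flow} and \eqref{eq:main} agree.

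It remains to compare $\dirac_L$ with $W=q_+U(T)=U(T)\tilde q_+\colon q_-C^\infty\to q_+C^\infty$, which is Fredholm of index $\ind(q_-,\tilde q_+)$.
By \eqref{eq:Cauchy}, the map $u\mapsto u(0)$ identifies the kernel of $\dirac_L$ on $C^\infty_\APS$ with $\ker W$.
For $f\in C^\infty(X;\SS_R)$ let $u_f$ solve $\dirac_Lu_f=f$ with $u_f(0)=0$, and put $\beta(f)=q_+u_f(T)$.
The map $\beta$ is continuous, and it is onto $q_+C^\infty$ because $\beta(\dirac_L(tv/T))=q_+v$.
A section $f$ lies in $\dirac_L(C^\infty_\APS)$ if and only if $q_+(u_f(T)+U(T)v)=0$ for some $v\in q_-C^\infty$.
So the range of $\dirac_L$ is $\beta^{-1}(\rg W)$.
It is closed and has the same codimension as $\rg W$.
\end{proof}

\begin{example}\label{ex:circle}
We check the constant in \eqref{eq:main}.
On the flat cylinder $[0,T]\times\R/2\pi\Z$ let $\dirac_{L}=\partial_t+\rmi A$ and $\dirac_R=\partial_t-\rmi A$ with $A=-\rmi\partial_y+\alpha(t)$.
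Here $\alpha=\frac12$ near $t=0$ and $\alpha=\frac32$ near $t=T$.
The operators $A_\pm$ are conjugate by $\e^{\rmi y}$, so the $\xi$-invariants cancel.
The Fourier mode $\e^{-\rmi y}$ is subject to no boundary condition and every other mode to exactly one.
Hence $\ind(\dirac_L)=1$.
On the other hand, $\dirac_R\dirac_L-\dirac_L\dirac_R=2\rmi\dot\alpha$.
So the two operators have the same $V_0$, and \eqref{eq:transport} gives $V_{R,1}-V_{L,1}=2\rmi\dot\alpha$ on the diagonal.
Therefore $\frac1{4\pi}\int_X(V_{R,1}-V_{L,1})\dV=\rmi$, in agreement with \eqref{eq:main}.
\end{example}

\appendix

\section{The divergence of the Dirac current}

Here $\dirac$ is an odd Dirac-type operator on any Lorentzian manifold of dimension $2m$, compact or not.
We put $P=\dirac^2$ and $V_k=V_{L,k}\oplus V_{R,k}$.
The computation follows the one by Zahn \cite{Zahn} for twisted spinorial Dirac operators.
The series \eqref{eq:K} lets us dispense with his curvature identities.

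\subsection{Commuting the Dirac operator with the Hadamard coefficients}
For a kernel $W(x,y)$ let $\dirac W$ and $W\dirac$ be the kernels of the two compositions and $[\dirac,W]$ their difference.
If locally $\dirac=\gamma^j\partial_j+b$ and $\mathrm{dV}=\varrho\,dx$, then
\begin{equation}\label{eq:leftright}
\dirac W=\gamma^j(x)\partial_{x^j}W+b(x)W,\qquad
W\dirac=-\varrho(y)^{-1}\partial_{y^j}\big(\varrho(y)W\gamma^j(y)\big)+Wb(y).
\end{equation}
Hence $[\dirac,f(\Gamma)W]=f(\Gamma)[\dirac,W]+f'(\Gamma)\MM W$, where
\begin{equation}\label{eq:M}
\MM W=\partial_{x^j}\Gamma\,\gamma^j(x)W+\partial_{y^j}\Gamma\,W\gamma^j(y)
=-2g_{ij}(x-y)^i\,[\gamma^j,W](y,y)+O(|x-y|^2).
\end{equation}

\begin{lemma}\label{lem:commute}
We have $\MM V_0=0$ and $\MM V_k=-4k[\dirac,V_{k-1}]$ for $k\ge1$.
\end{lemma}

\begin{proof}
Write $[\dirac,K]=s^{-m}\e^{\Gamma/4s}\sum_{k\ge-1}s^kW_k$.
Then $4\,k!\,W_{k-1}=\MM V_k+4k[\dirac,V_{k-1}]$, so we must show that all $W_k$ vanish.
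Since $P$ commutes with $\dirac$ and with operators in $y$, the series $[\dirac,K]$ is annihilated by $\partial_s+P$.
This means $(\TT+k)W_k=-PW_{k-1}$, with $W_{-2}=0$.

Suppose $W_{k-1}=0$.
Along a geodesic $r\mapsto\exp_y(rv)$, formula \eqref{eq:T} reads $\TT=r\frac{\nabla}{dr}+O(r^2)$.
So $r^kW_k$ solves a regular homogeneous linear differential equation, and it vanishes if it tends to $0$ as $r\searrow0$.
This is clear for $k\ge1$ and follows from \eqref{eq:M} for $k=-1$.

For $k=0$ we need $[\dirac,V_0]=0$ on the diagonal.
By $\TT V_0=0$ and $V_0(y,y)=\id$, the first covariant derivatives of $V_0$ in both variables vanish there.
Writing $\dirac$ as $\gamma^j\nabla_j$ plus a term of order zero, we find $[\dirac,V_0](y,y)=\nabla_j\gamma^j$.
The second-order part of $[P,\dirac]=0$ is $-2(\nabla^i\gamma^j)\nabla_i\nabla_j$.
So the symmetric part of $\nabla\gamma$ vanishes, and with it the trace $\nabla_j\gamma^j$.
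\end{proof}

\subsection{The local formula}
Fix a constant $\Lambda$ and define functions of $\Gamma>0$ by
\[
f_\kappa=\frac{\pi^{1-m}\,\Gamma^{\kappa+1-m}}{4^{\kappa+1}\,\kappa!\,(\kappa+1-m)!},\qquad
\phi_k=\Big(\Lambda-\frac\rmi\pi\,\partial_\kappa\Big)f_\kappa\Big|_{\kappa=k}.
\]
Let $G=G_L\oplus G_R$ be a fundamental solution of $P$ of \emph{Hadamard form}.
By this we mean that $G=G^\loc+G^\reg$ near the diagonal, where $G^\reg$ is $C^2$ and $G^\loc=\sum_{k=0}^{m+1}\phi_k(\Gamma)V_k$ on $\{\Gamma>0\}$.
The \emph{Dirac current} is the $1$-form
\[
J(v)=-\tr\big(\gamma(v^\flat)\,(\dirac_LG_L^\reg)(x,x)\big),\qquad v\in T_xX.
\]
The currents $J^\pm$ of \cite{BS24} are defined in this way from Feynman propagators.
We take the decomposition of $G$, without which $J$ is not defined, as a hypothesis and do not reprove it for those propagators.
They commute with $\dirac$: near $\Sigma_\pm$ they are convolutions in $t$ with functions of $A_\pm^2$, and $[\dirac,G]$ solves the wave equation in each variable.

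\begin{theorem}\label{thm:local}
If $G$ is of Hadamard form and commutes with $\dirac$, then
\[
\delta J=\rmi\,\frac{\tr(V_{L,m})-\tr(V_{R,m})}{(4\pi)^m\,m!}.
\]
\end{theorem}

\begin{proof}
Let $\tr_L$ and $\tr_R$ be the traces over $\SS_L$ and $\SS_R$ on the diagonal.
Applying \eqref{eq:leftright} to $W=\dirac G^\reg$, we get
\begin{equation}\label{eq:deltaJ}
\delta J=\tr_L(\dirac W)-\tr_R(W\dirac)=(\tr_L-\tr_R)(PG^\reg)+\tr_R\big(\dirac[\dirac,G^\reg]\big).
\end{equation}
The kernels on the right are continuous, so we may approach the diagonal from within $\{\Gamma>0\}$.
There $PG^\reg=-PG^\loc$ and $[\dirac,G^\reg]=-[\dirac,G^\loc]$.

We have $4\Gamma f_\kappa''+4mf_\kappa'=4\kappa f_\kappa'=f_{\kappa-1}$.
Consequently, $4\Gamma\phi_k''+4m\phi_k'=\phi_{k-1}$ for $k\ge0$ and
\[
4\phi_k'=\tfrac1k\phi_{k-1}+e_k\quad\text{for }k\ge1,\qquad\text{where }e_k=\tfrac{\rmi}{\pi k^2}f_{k-1}.
\]
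Here $\phi_{-1}=0$, since $f_\kappa$ has a double zero at $\kappa=-1$.
Moreover, $e_k=0$ for $k<m$, the function $e_m$ is the constant $\rmi/(m\,(4\pi)^m\,m!)$, and $e_{m+1}$ is a multiple of $\Gamma$.
By \eqref{eq:chain}, \eqref{eq:transport} and Lemma~\ref{lem:commute}, both sums telescope:
\begin{align*}
PG^\loc&=\phi_{m+1}PV_{m+1}+e_m\TT V_m+e_{m+1}\TT V_{m+1},\\
[\dirac,G^\loc]&=\phi_{m+1}[\dirac,V_{m+1}]+\tfrac14e_m\MM V_m+\tfrac14e_{m+1}\MM V_{m+1}.
\end{align*}
The functions $\phi_{m+1}(\Gamma)$ and $e_{m+1}(\Gamma)$ tend to zero at the diagonal together with their first derivatives in $x$, and $\TT V_m$ vanishes there.
Thus $PG^\loc\to0$, and \eqref{eq:M} gives $\dirac[\dirac,G^\loc]\to-\frac12e_m\,g_{ij}\gamma^i[\gamma^j,V_m]$.
Since the $\gamma^j$ are odd and $g_{ij}\gamma^i\gamma^j=-2m$, the trace of this limit over $\SS_R$ is $m\,e_m(\tr V_{R,m}-\tr V_{L,m})$.
Inserting this into \eqref{eq:deltaJ} proves the formula.
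\end{proof}

Theorem~\ref{thm:local} is \cite[Thm.~5.6]{BS24} with an additional factor $\rmi$.
Together with Theorem~\ref{thm:index} it gives $\ind(\dirac_L)=\xi(A_+)-\xi(A_-)+\int_X\delta J\dV$, which is \cite[Thm.~5.5]{BS24} with the opposite sign of the integral.
These two corrections make up the factor $-\rmi$ in \eqref{eq:main}.

\end{document}
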